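\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,cite,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\DeclareMathOperator{\var}{\mathsf{Var}}
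\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Sharp State Evolution for AMP with Arbitrary Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a finite-sample state evolution for linear operator approximate message passing (OpAMP), where each iteration uses a different linear image of one Gaussian matrix. The operators are arbitrary, the denoisers are Lipschitz and non-separable, and the state evolution covariance may be singular. For a fixed number of iterations, the error bound has the optimal order. For a GOE matrix and operators of bounded Frobenius-to-Frobenius norm, the unnormalized error is $O(1)$, with no restriction on the rank of the operators and no dependence on a condition number. If the norm of suitably normalized operators grows, state evolution remains valid as long as this norm is $o(n^{1/4})$, and it can fail at order $n^{1/4}$. The results are applied to iterations that read only a sparse, time-varying set of matrix entries.
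\end{abstract}

\section{Introduction}

Approximate message passing (AMP) algorithms alternate a matrix--vector product with a nonlinear denoising step. A correction term keeps the iterates close to a Gaussian process, whose covariance is computed by a deterministic recursion called state evolution (SE); see \cite{feng} for a survey. To model computations in which the available data changes over time, Rossetti, Nazer, and Reeves \cite{rnr} introduced the linear operator AMP (OpAMP) recursion
\begin{align}
x_t=\cL_t(Z)f_t(x_{<t})-\sum_{s<t}B_{ts}f_s(x_{<s}),\qquad t=0,1,2,\dots \label{eq:opamp}
\end{align}
Here $Z$ is a Gaussian matrix, each $\cL_t$ is linear, $x_{<t}=(x_0,\dots,x_{t-1})$, the denoisers $f_t\colon\bbR^{nt}\to\bbR^n$ are Lipschitz, and $f_0\in\bbR^n$ is the initialization.

Their main result \cite[Theorem~1]{rnr} concerns $Z\sim\GOE(n)$, the symmetric matrix with independent $\normal(0,(1+\delta_{ij})/n)$ entries for $i\le j$, and operators
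\begin{align}
\cL_t(Z)=\sum_{k=1}^K L_{tk}ZR_{tk} \label{eq:rank}
\end{align}
whose rank $K$ and factor norms are bounded in $n$. For fixed $T$, it couples the iterates to a Gaussian process $\{y_t\}$ so that $\|x_{\le T}-y_{\le T}\|/\sqrt n\to0$ in probability. For $\cL_t(Z)=Z$, Reeves \cite{reeves} later reduced the error $\|x_{\le T}-y_{\le T}\|$ to $O(1)$, with a constant that depends on the condition number of the SE covariance.

Both restrictions arise in practice. The rank bound excludes operators as simple as a generic pattern of entrywise erasures. The condition number diverges whenever the iterates converge to a nonzero limit. This paper removes the two restrictions and finds the order of the worst-case error.

\subsection{Overview of Main Results}

\paragraph*{Arbitrary operators.}
Theorem~\ref{thm:main} applies to every jointly Gaussian sequence of centered matrices $G_t=\cL_t(Z)$. Up to a factor that is exponential in $T$, with a base set by the operator norms of the $G_t$ and the Lipschitz constant, it gives
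\begin{align}
\|x_{\le T}-y_{\le T}\|\lesssim\rho\,\Lambda . \label{eq:informal}
\end{align}
Here $\Lambda^2/n$ bounds the covariance of the entries of $G_t$, and $\rho$ measures the standard deviation of an iterate in its most variable direction. For a GOE matrix, $\Lambda$ is controlled by the norm of $\cL_t$ as a map between Frobenius spaces. The rank plays no role.

\paragraph*{No conditioning assumption.}
In the setting of \cite{rnr}, the error is at most of order $C^{T+1}$, however degenerate the SE may be (Corollary~\ref{cor:rank}). In particular, the dimension-free bound of \cite{reeves} for AMP holds without the condition number.

\paragraph*{A sharp threshold.}
Under the assumptions that \cite{rnr} places on the denoisers, \eqref{eq:informal} becomes $O(\Lambda^2)$. Hence SE is valid for all normalized operators with $\Lambda=o(n^{1/4})$ (Corollary~\ref{cor:threshold}). Theorem~\ref{thm:lower} shows that the orders $\rho\Lambda$ and $\Lambda^2$ are attained, and that SE can fail at $\Lambda=n^{1/4}$.

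\paragraph*{Method.}
The proof does not condition on past iterates. A weighted norm turns the whole trajectory into the fixed point of a contraction. We then replace the matrix, continuously, by an independent Gaussian field, and bound the speed of this deformation in Wasserstein distance. The main difficulty is the correction term, because the Jacobian of a Lipschitz function is not continuous and is correlated with the vector on which it acts.

\subsection{Case Study: Entrywise Erasures}

Suppose that iteration $t$ reads only the entries selected by a $0$--$1$ mask $S_t$ with at most $d$ ones in each row and column, so that
\begin{align}
\cL_t(Z)=\sqrt{n/d}\;S_t\circ Z, \label{eq:mask}
\end{align}
where $\circ$ is the entrywise product. The smallest $K$ in \eqref{eq:rank} is the rank of $S_t$, which can be $n$. If the denoisers have bounded entries and $d\ge\log n$, we show that the normalized error $\|x_{\le T}-y_{\le T}\|/\sqrt n$ is $O(d^{-1/2})$. For general Lipschitz denoisers and $d\gg\sqrt n$, it is $O(\sqrt n/d)$.

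The failure at $d\asymp\sqrt n$ has a simple cause. An initialization concentrated on one coordinate produces $d$ Gaussian entries of size $n^{1/4}$. A denoiser can send each of these to a different column of the next mask. Each block of the next iterate is then a Gaussian vector multiplied by a Gaussian scalar, and the scalar is never averaged out.

\subsection{Related Work}

SE for i.i.d.\ Gaussian matrices was proved in \cite{bayati} and extended to non-separable denoisers in \cite{berthier,gerbelot}. The proof in \cite{rnr} reduces \eqref{eq:rank} to this case by running $K$ recursions in parallel, which is why $K$ must be bounded. Finite-sample results for separable denoisers include \cite{rush,liwei}. For non-separable denoisers, the closest results are those of Reeves \cite{reeves}, which also cover general first-order methods, and of Lovig, Wang, and Fan \cite{lovig}, who prove a nearly dimension-free bound for GOE matrices and study universality.

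Non-homogeneous matrices have been treated with separable denoisers. See \cite{javanmard} for block variance profiles, \cite{bao,han,hachem} for general or sparse profiles, \cite{gueddari} for correlated symmetric pairs of entries, and \cite{gorini} for further structured ensembles. Many of these results allow non-Gaussian entries. They describe coordinates or empirical averages of the iterates, whereas we couple the entire trajectory.

Several ingredients of the proof have precedents. The parameter $\Lambda/\sqrt n$ is the intrinsic freeness parameter of Bandeira, Boedihardjo, and van Handel \cite{bbvh}, and Lemma~\ref{lem:cross} is a relative of the crossing estimates in \cite{tropp,bbvh}. Panahi \cite{panahi} applied Gaussian interpolation to the solution map of an iterative algorithm to obtain a comparison identity for Gaussian mixture data. Choosing the interpolation path by a differential equation follows Barbier and Macris \cite{barbier}. Converting second-order terms into a Wasserstein velocity is in the spirit of \cite{lnp}. We also adapt the second-order Stein argument of Bellec and Zhang \cite{bellec} and the Maurey--Pisier rotation \cite{pisier}.

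\section{Linear Operator AMP}

Fix $n\ge2$ and a number of iterations $T$. Let $Z$ be any finite centered Gaussian array, and let $G_t=\cL_t(Z)\in\bbR^{n\times n}$ be linear in $Z$. The letter $C$ denotes a universal constant, and $\langle\cdot,\cdot\rangle$ is the Euclidean or Frobenius inner product.

\begin{assumption}\label{ass:f}
The functions $f_t$ are $L$-Lipschitz, where $L\ge1$.
\end{assumption}

\begin{assumption}\label{ass:G}
The numbers $\Lambda,\kappa\ge1$ satisfy, for all $t\le T$ and $X\in\bbR^{n\times n}$,
\begin{align*}
\var\langle X,G_t\rangle\le\frac{\Lambda^2}{n}\|X\|_F^2,\qquad \E\max_{t\le T}\|G_t\|_\op^2\le\kappa^2 .
\end{align*}
\end{assumption}

Assumption~\ref{ass:G} only names two parameters; every sequence of operators satisfies it for some $\Lambda$ and $\kappa$. For $Z\sim\GOE(n)$ we have $\var\langle X,Z\rangle\le\frac2n\|X\|_F^2$, so the first condition holds whenever $\Lambda\ge\sqrt2\max_t\|\cL_t\|_{F\to F}$.

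The SE defines a centered Gaussian process $\{y_t\}$ recursively by
\begin{align}
\cov(y_s,y_t)=\E\big[G_sf_s(y_{<s})f_t(y_{<t})^\top G_t^\top\big],\qquad 0\le s\le t, \label{eq:SE}
\end{align}
where $Z$ is independent of $y_{<t}$ inside the expectation. The debiasing matrices are
\begin{align}
B_{ts}=\E\big[G_t\bar J_{ts}G_s\big], \label{eq:B}
\end{align}
where $\bar J_t=[\bar J_{t0}\cdots\bar J_{t,t-1}]$ is any matrix such that
\begin{align}
\|\bar J_t\|_\op\le L,\qquad \bar J_t\cov(y_{<t})=\E\big[f_t(y_{<t})y_{<t}^\top\big]. \label{eq:J}
\end{align}
By Stein's lemma, the mean Jacobian $\bar J_{ts}=\E[\sD_sf_t(y_{<t})]$ qualifies whenever it is defined. The mean Jacobian of $f_t$ composed with the projection onto the support of $y_{<t}$ always qualifies.

Finally, write $\Phi_t(u)=\cov(G_tu)$ for deterministic $u\in\bbR^n$, and let $\rho>0$ satisfy
\begin{align}
\E\big\|\Phi_t(f_t(y_{<t}))\big\|_\op\le\rho^2,\qquad t\le T. \label{eq:rho}
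\end{align}
Moving the expectation inside the norm would give $\|\cov(y_t)\|_\op$. Since $\|\Phi_t(u)\|_\op\le\Lambda^2\|u\|^2/n$, condition \eqref{eq:rho} holds whenever
\begin{align}
\rho^2\ge\frac{\Lambda^2}{n}\max_{t\le T}\E\|f_t(y_{<t})\|^2. \label{eq:rhocrude}
\end{align}

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:f} and \ref{ass:G} hold. Let $\{y_t\}$, $\{B_{ts}\}$, and $\rho$ be as in \eqref{eq:SE}--\eqref{eq:rho}, and let $\{x_t\}$ follow \eqref{eq:opamp}. There is a coupling of $Z$ and $y_{\le T}$ under which, for all $r\ge0$,
\begin{align*}
\bbP\Big[\|x_{\le T}-y_{\le T}\|>C^{T+1}(\kappa L)^T\rho\,(\Lambda+\sqrt r)\Big]\le5e^{-r}+e^{-n\kappa^2/(2\Lambda^2)} .
\end{align*}
\end{theorem}

\begin{remark}
The substitution $\tilde x_t=x_t-\sum_{s<t}A_{ts}x_s$, used in \cite{rnr} to reduce autoregressive OpAMP to \eqref{eq:opamp}, does not involve the operators $\cL_t$. Theorem~\ref{thm:main} therefore applies to that recursion as well, with constants that also depend on $T$ and on the norms of the $A_{ts}$.
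\end{remark}

\subsection{Operators of Growing Norm}

The natural normalization of the operators is that
\begin{align*}
\sigma^2\coloneqq\max_{t\le T}\max\big\{\|\E G_tG_t^\top\|_\op,\ \|\E G_t^\top G_t\|_\op\big\}
\end{align*}
is bounded. We always have $\sigma\le\Lambda$, so this is automatic when $\Lambda$ is bounded.

\begin{corollary}\label{cor:threshold}
In the setting of Theorem~\ref{thm:main}, suppose that $\|f_t(0)\|\le C_0\sqrt n$ for all $t$, $\sigma\le C_0$, $\Lambda\le n^{1/4}$, and $T\le n$. There are a constant $C_1=C_1(C_0,L)$ and a coupling such that, for all $r\ge0$,
\begin{align*}
\bbP\Big[\|x_{\le T}-y_{\le T}\|>C_1^{T+1}\Lambda(\Lambda+\sqrt r)\Big]\le5e^{-r}+e^{-\sqrt n/2}.
\end{align*}
In particular, $\|x_{\le T}-y_{\le T}\|/\sqrt n\to0$ in probability if $T$, $C_0$, and $L$ are fixed and $\Lambda=o(n^{1/4})$.
\end{corollary}

The next result shows that two iterations already attain these bounds.

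\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $d\ge\max\{2,\log(2k)\}$ be integers, let $n=2kd$, and let $\tau>0$. For $Z\sim\GOE(n)$ and $T=1$, there are operators of the form \eqref{eq:mask} and denoisers for which the hypotheses of Theorem~\ref{thm:main} hold with $L=\sigma=1$, $\kappa=3$, $\Lambda=\sqrt{2k}$, and $\rho=2\tau$, and for which every coupling satisfies
\begin{align*}
\bbP\big[\|x_1-y_1\|\ge\tau\Lambda/20\big]\ge1-C/k .
\end{align*}
If $\tau^2\le\min\{k,d\}$, then also $\|f_t(0)\|\le\sqrt n$ for $t=0,1$.
\end{theorem}

Taking $\tau^2=k$ and $d\ge2k$ gives an error of at least $\Lambda^2/30$ under the hypotheses of Corollary~\ref{cor:threshold}. For $d=2k$ we have $\Lambda=n^{1/4}$, and the error is at least $\sqrt n/30$ with probability tending to one.

\subsection{Operators of Bounded Rank}

For the operators \eqref{eq:rank}, the formulas of \cite{rnr} are
\begin{equation}\label{eq:old}
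\begin{aligned}
\cov(y_s,y_t)&=\sum_{l,k=1}^K\frac1n\E\big\langle R_{sl}f_s(y_{<s}),R_{tk}f_t(y_{<t})\big\rangle\,L_{sl}L_{tk}^\top,\\
B_{ts}&=\sum_{l,k=1}^K\frac1n\tr\big(R_{tk}\bar J_{ts}L_{sl}\big)\,L_{tk}R_{sl}.
\end{aligned}
\end{equation}
They omit lower-order terms of \eqref{eq:SE} and \eqref{eq:B} that come from the symmetry of $Z$. The omission does not affect the rate.

\begin{corollary}\label{cor:rank}
Let $Z\sim\GOE(n)$, and suppose Assumption~\ref{ass:f} holds with $\|f_t(0)\|\le C_0\sqrt n$. Let $\cL_t$ be given by \eqref{eq:rank} with $\|L_{tk}\|_\op,\|R_{tk}\|_\op\le C_0$, and define $\{y_t\}$ and $\{B_{ts}\}$ by \eqref{eq:old} and \eqref{eq:J}. There are a constant $C_1=C_1(C_0,L,K)$ and a coupling such that, for all $r\ge0$,
\begin{align*}
\bbP\Big[\|x_{\le T}-y_{\le T}\|>C_1^{T+1}(1+\sqrt r)\Big]\le5e^{-r}+e^{-n/2}.
\end{align*}
\end{corollary}

Thus the conclusion of \cite[Theorem~1]{rnr} holds for $T\le c\log n$, where $c=c(C_0,L,K)>0$, with no hypothesis on the spectrum of the SE covariance.

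\section{Entrywise Partial Updates}

We return to the operators \eqref{eq:mask} with $Z\sim\GOE(n)$. The masks are deterministic, need not be symmetric, and may overlap arbitrarily across iterations. Abbreviate $f_t=f_t(y_{<t})$. Since $\E[Z_{ik}Z_{jl}]=(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/n$, equations \eqref{eq:SE} and \eqref{eq:B} read
\begin{align*}
\cov(y_s,y_t)_{ij}&=\frac{\delta_{ij}}d\sum_k(S_s)_{ik}(S_t)_{ik}\,\E[f_{sk}f_{tk}]+\frac1d(S_s)_{ij}(S_t)_{ji}\,\E[f_{sj}f_{ti}],\\
(B_{ts})_{ij}&=\frac{\delta_{ij}}d\sum_k(S_t)_{ik}(S_s)_{ki}\,(\bar J_{ts})_{kk}+\frac1d(S_t)_{ij}(S_s)_{ij}\,(\bar J_{ts})_{ji}.
\end{align*}
The first term of the correction is diagonal. It counts the entries of $Z$ that are read at time $t$ and whose transposes were read at time $s$.

\begin{corollary}\label{cor:mask}
Suppose that $\log n\le d\le n$, $T\le n$, Assumption~\ref{ass:f} holds, and every coordinate of every $f_t$ is bounded in absolute value by $b>0$. There is a coupling such that, for all $r\ge0$,
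\begin{align*}
\bbP\bigg[\frac{\|x_{\le T}-y_{\le T}\|}{\sqrt n}>b\,(CL)^{T+1}\Big(\frac1{\sqrt d}+\sqrt{\frac rn}\Big)\bigg]\le5e^{-r}+e^{-d/4}.
\end{align*}
\end{corollary}

\begin{remark}
For $d\ll\log n$, the parameter $\kappa$ can be unbounded even though $\sigma\le\sqrt2$. We do not know whether $\kappa$ can be replaced by $\sigma$ in that regime. Theorem~\ref{thm:lower} concerns the dependence on $n$, $\rho$, and $\Lambda$; no optimality is claimed for the dependence on $T$.
\end{remark}

\appendix

\section{Contractive AMP Equations}\label{sec:static}

This section proves a result for a single fixed-point equation, with no time index. Let $A_1,\dots,A_N\in\bbR^{m\times m}$ and define
\begin{align*}
G(z)=\sum_az_aA_a,\qquad M(u)=[A_1u\ \cdots\ A_Nu],\qquad \Psi(X)=\sum_aA_aXA_a ,
\end{align*}
so that $G(z)u=M(u)z$. Here and in Appendix~\ref{sec:onsager}, we assume that, for some $v>0$,
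\begin{align}
\|G(\zeta)\|_F\le v\|\zeta\|\ \text{ for all }\zeta\in\bbR^N,\qquad \E\|G(z)\|_\op^2\le1\ \text{ for }z\sim\normal(0,\Id_N). \label{eq:standing}
\end{align}
We write $\|X\|_{L^2}^2=\E\|X\|_F^2$, and $\lesssim$ hides a universal constant. The quadratic Wasserstein distance is $W_2$, and $\sd(\Gamma,\Gamma')=W_2(\normal(0,\Gamma),\normal(0,\Gamma'))$.

\begin{theorem}\label{thm:static}
There is a universal $\eta\in(0,1/10]$ with the following property. Let $f\colon\bbR^m\to\bbR^m$ be $\eta$-Lipschitz and let $y\sim\normal(0,\Sigma)$. Suppose that $\bar J,B\in\bbR^{m\times m}$ and $\rho>0$ satisfy
\begin{align*}
\bar J\Sigma=\E[f(y)y^\top],\quad\|\bar J\|_\op\le\eta,\quad\|B\|_\op\le1,\quad\rho^2\ge\max\big\{\|\Sigma\|_\op,\ 2\,\E\|M(f(y))\|_\op^2\big\},
\end{align*}
and define the mismatch
\begin{align*}
\Delta=\sd\big(\Sigma,\ \E[M(f(y))M(f(y))^\top]\big)+\|(B-\Psi(\bar J))f(y)\|_{L^2}.
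\end{align*}
Let $z\sim\normal(0,\Id_N)$. On the event $\cA=\{\|G(z)\|_\op\le2\}$, let $x$ be the unique solution of $x=(G(z)-B)f(x)$. There is a coupling of $z$ and $y$ such that, for all $r\ge0$,
\begin{align*}
\bbP\Big[\cA\cap\big\{\|x-y\|>C\big(\Delta+\rho(1+v\sqrt m+\sqrt r)\big)\big\}\Big]\le5e^{-r}.
\end{align*}
\end{theorem}

\subsection{Prior Results and Basic Inequalities}

We have $\|M(u)\|_F^2=\E\|G(z)u\|^2$ and $\sum_aA_aQe_a=\E[G(z)Qz]$. Hence \eqref{eq:standing} and Cauchy--Schwarz give
\begin{align}
\|M(u)\|_F\le\|u\|,\qquad\Big\|\sum_aA_aQe_a\Big\|\le\|Q\|_F,\qquad\|\Psi(X)u\|\le\|XM(u)\|_F. \label{eq:basic1}
\end{align}
In particular, $\|\Psi(X)\|_\op\le\|X\|_\op$. The first condition in \eqref{eq:standing} is equivalent to $\sum_a\langle A_a,X\rangle^2\le v^2\|X\|_F^2$ for all $X$. It also gives
\begin{align}
\sum_i\|M(Ue_i)Q\|_F^2=\sum_j\|G(Qe_j)U\|_F^2\le v^2\|U\|_\op^2\|Q\|_F^2 . \label{eq:basic2}
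\end{align}

We use the following standard facts, in which $g$ is a standard Gaussian vector.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The Poincar\'e inequality states that $\|\varphi-\E\varphi\|_{L^2}^2\le\E\sum_i\|\partial_i\varphi\|_F^2$ for $\varphi=\varphi(g)$. A scalar $\ell$-Lipschitz function satisfies $\bbP[\varphi>\E\varphi+\ell\sqrt{2r}]\le e^{-r}$. If it vanishes with probability at least $1/2$, then $\E\varphi^2\le2\var\varphi\le2\ell^2$.
\item\label{G2} Bessel's inequality gives $\|\E[\varphi g^\top]\|_F\le\|\varphi\|_{L^2}$ for vector-valued $\varphi$.
\item\label{G3} For a Lipschitz matrix-valued function $\Theta(g)$, let $\delta(\Theta)=\Theta g-\sum_i\partial_i\Theta e_i$. Then $\E\langle\lambda,\delta(\Theta)\rangle=\E\langle\sD\lambda,\Theta\rangle$ for Lipschitz $\lambda(g)$, and \cite[Section~1.3]{nualart}
\begin{align*}
\E\|\delta(\Theta)\|^2=\E\|\Theta\|_F^2+\E\sum_{i,j}\langle\partial_j\Theta e_i,\partial_i\Theta e_j\rangle\le\E\|\Theta\|_F^2+\E\sum_i\|\partial_i\Theta\|_F^2 .
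\end{align*}
\item\label{G4} A probability measure with a log-concave density relative to the standard Gaussian measure is the image of that measure under a $1$-Lipschitz map \cite{caffarelli}.
\item\label{G5} If a weakly continuous curve $\mu_s$ of probability measures with finite second moments solves the continuity equation with velocity $u_s$, then $W_2(\mu_a,\mu_b)\le\int_a^b\|u_s\|_{L^2(\mu_s)}\,ds$ \cite[Theorem~8.3.1]{ags}.
\item\label{G6} For random matrices $X,X'$ on one probability space, $\sd(\E XX^\top,\E X'X'^\top)\le\|X-X'\|_{L^2}$. Conversely, there are deterministic $S,S'$ with $SS^\top=\Gamma$, $S'S'^\top=\Gamma'$, and $\|S-S'\|_F=\sd(\Gamma,\Gamma')$. It follows that $\sd^2$ is jointly convex, that $\sd(\Gamma+\eps^2\Id,\Gamma)\le\eps\sqrt m$, and that
\begin{align}
\|X\Gamma^{1/2}\|_F\le\|X\Gamma'^{1/2}\|_F+\|X\|_\op\,\sd(\Gamma,\Gamma')\quad\text{for every matrix }X. \label{eq:bures}
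\end{align}
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:static}}

The proof uses Proposition~\ref{prop:onsager} and Lemma~\ref{lem:tail}, which are proved independently in Appendices~\ref{sec:onsager} and \ref{sec:tail}. We assume $\eta\le1/10$. Implicit constants do not depend on $\eta$, which is fixed at the end. Put
\begin{align*}
\Delta_0=\Delta+\rho(1+v\sqrt m).
\end{align*}

\subsubsection{Localization}

Let $\nu$ be the probability measure whose density relative to $\normal(0,\Id_N)$ is proportional to
\begin{align*}
\chi(z)=\min\big\{1,(3-\|G(z)\|_\op)_+\big\}^2 .
\end{align*}
By Markov's inequality, the normalizing constant lies in $[3/4,1]$. The function $\sqrt\chi$ is $v$-Lipschitz, so $\E_\nu\|\nabla\log\chi\|^2\le6v^2$. It is also concave on its convex support. By \ref{G4}, we can write $z\sim\nu$ as a $1$-Lipschitz function of a standard Gaussian vector $\omega$. Until Section~\ref{sec:deloc}, $z$ has law $\nu$.

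Next, consider the closed convex set $\cK=\{u:\|M(u)\|_\op\le\rho\}$. Compose $f$ with the Euclidean projection onto $\cK$, and convolve with a smooth probability density supported in the ball of radius $\rho$. The resulting function $\tilde f$ is $\eta$-Lipschitz, takes values in $\cK$, and is smooth with bounded first and second derivatives. It satisfies $\|f-\tilde f\|\le\dist(f,\cK)+\eta\rho$ pointwise. Since $\bbP[f(y)\in\cK]\ge1/2$, fact \ref{G1} gives
\begin{align}
\|f(y)-\tilde f(y)\|_{L^2}\le(\sqrt2+1)\eta\rho\le\rho . \label{eq:trunc}
\end{align}

For $s\in[0,1]$, $\|G(z)\|_\op<4$, and $h\in\bbR^m$, let $X_s(z,h)$ be the solution of
\begin{align}
x=\big(\sqrt s\,G(z)-s\Psi(\bar J)\big)\tilde f(x)+h . \label{eq:interp}
\end{align}
The right side is $\frac12$-Lipschitz in $x$. Thus $X_s$ is well defined, smooth in $(z,h)$, and $2$-Lipschitz in $h$. It is $2\rho$-Lipschitz in $z$, because $\|G(z-z')\tilde f(x)\|\le\rho\|z-z'\|$. Set
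\begin{align*}
F_s=\tilde f(X_s),\qquad J_s=\sD_hF_s,\qquad\tilde x=X_1(z,0),
\end{align*}
and note that $\|J_s\|_\op\le2\eta$. Our main task is to show that
\begin{align}
W_2(\tilde x,y)\lesssim\Delta_0 . \label{eq:goal}
\end{align}

If $v\ge1$, take $y$ independent of $z$. Then $\|\tilde x-y\|\le2\|(G(z)-\Psi(\bar J))\tilde f(y)-y\|$. Each of the three terms has $L^2$ norm $\lesssim\rho\sqrt m$, by \eqref{eq:basic1} and the bound $\|M(\tilde f(y))\|_F\le\rho\sqrt m$. This proves \eqref{eq:goal} in that case. From now on, assume $v<1$ and set $\eps=v\rho$.

\subsubsection{Interpolation}

For $\Omega\succeq0$, let $\Gamma(s,\Omega)=\E[M(F_s)M(F_s)^\top]$, where $h\sim\normal(0,\Omega)$ is independent of $z$. This function is continuous and satisfies $0\preceq\Gamma\preceq\rho^2\Id$. Extend it to all symmetric $\Omega$ by taking positive parts. By Peano's theorem, there is a $C^1$ curve with
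\begin{align}
\Omega_s=\int_s^1(\Gamma_\tau+\eps^2\Id)\,d\tau,\qquad\Gamma_s=\Gamma(s,\Omega_s),\qquad 0\le s\le1. \label{eq:ode}
\end{align}
It satisfies $(1-s)\eps^2\Id\preceq\Omega_s\preceq2\rho^2\Id$.

From now on, $F_s$ and $J_s$ are evaluated at $(z,h_s)$, where $h_s\sim\normal(0,\Omega_s)$. Write $x^s=X_s(z,h_s)$ and $\bar J_s=\E J_s$. Then $x^0\sim\normal(0,\Omega_0)$ and $x^1=\tilde x$. We will bound the finite quantity
\begin{align*}
\cE=\sup_{s,s'}W_2(x^s,x^{s'})+\frac1\eta\sup_\theta\big\|(\bar J_\theta-\bar J_0)\Omega_\theta^{1/2}\big\|_F .
\end{align*}

Fix $\theta\in(0,1]$. For $s\le\theta$, let $\Omega_{s\theta}=\Omega_s-\Omega_\theta$ and represent $h_s=\Omega_{s\theta}^{1/2}g+\Omega_\theta^{1/2}g_0$, with $g,g_0$ independent standard Gaussian vectors. We use test functions $\phi(x,g_0)$ of two kinds: functions of $x$ alone in $C_c^\infty$, and $\phi=\langle Pg_0,\tilde f(x)\rangle$ for a matrix $P$.

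Regard $\varphi=\phi(X_s(z,h),g_0)$ as a function of $(s,z,h)$ with $g_0$ fixed. Put $\lambda=\nabla_h\varphi=(\sD_hX_s)^\top\nabla_x\phi$ and $H=\nabla_h^2\varphi$. Implicit differentiation of \eqref{eq:interp} gives
\begin{align*}
\partial_s\varphi=\Big\langle\lambda,\frac{G(z)F_s}{2\sqrt s}-\Psi(\bar J)F_s\Big\rangle,\qquad
\partial_{z_a}\varphi=\sqrt s\,\langle\lambda,A_aF_s\rangle,\qquad
\partial_{z_a}F_s=\sqrt s\,J_sA_aF_s .
\end{align*}
Differentiating the middle identity in $h$ gives $\partial_{z_a}\lambda=\sqrt s\,(HA_aF_s+J_s^\top A_a^\top\lambda)$. Abbreviate $M=M(F_s)$. Integration by parts under $\nu$ yields
\begin{align*}
\E\langle\lambda,G(z)F_s\rangle=\sqrt s\,\E\big[\langle H,MM^\top\rangle+2\langle\lambda,\Psi(J_s)F_s\rangle\big]+\E\langle\lambda,M\nabla\log\chi\rangle .
\end{align*}
These operations are justified because $M$ and the first two derivatives of $\tilde f$ are bounded. The change in the law of $h_s$ contributes $\frac12\E\langle H,\dot\Omega_s\rangle$ to the derivative of $\E\varphi$. Therefore, for $0<s<\theta$,
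\begin{align*}
\frac d{ds}\E\phi(x^s,g_0)=\frac12\E\langle H,MM^\top-\Gamma_s-\eps^2\Id\rangle+\E\Big\langle\lambda,\Psi(J_s-\bar J)F_s+\frac{M\nabla\log\chi}{2\sqrt s}\Big\rangle .
\end{align*}

To remove the Hessian, let $Y$ be the symmetric solution of
\begin{align}
Y\Omega_{s\theta}^{1/2}+\Omega_{s\theta}^{1/2}Y=MM^\top-\Gamma_s . \label{eq:lyap}
\end{align}
Since $H$ is symmetric and $\sD_g\lambda=H\Omega_{s\theta}^{1/2}$, we have $\frac12\langle H,MM^\top-\Gamma_s\rangle=\langle\sD_g\lambda,Y\rangle$ and $\tr H=\langle\sD_g\lambda,\Omega_{s\theta}^{-1/2}\rangle$. Applying \ref{G3} in the variable $g$ gives
\begin{align}
\frac d{ds}\E\phi(x^s,g_0)=\E\langle\lambda,V_s^\theta\rangle, \label{eq:velocity}
\end{align}
where
\begin{align}
V_s^\theta=\delta_g(Y)+\Psi(J_s-\bar J_s)F_s+\Psi(\bar J_s-\bar J)F_s-\frac{\eps^2}2\Omega_{s\theta}^{-1/2}g+\frac{M\nabla\log\chi}{2\sqrt s}. \label{eq:V}
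\end{align}

With $\theta=1$ and $\phi\in C_c^\infty$, equation \eqref{eq:velocity} is the continuity equation for the law of $x^s$. Its velocity $\E[(\sD_hX_s)V_s^1\mid x^s]$ has $L^2$ norm at most $2\|V_s^1\|_{L^2}$, so \ref{G5} applies. With $\phi=\langle Pg_0,\tilde f(x)\rangle$ and $\|P\|_F=1$, Stein's lemma gives $\E\phi(x^s,g_0)=\langle P,\bar J_s\Omega_\theta^{1/2}\rangle$, while $\|\lambda\|_{L^2}\le2\eta$. Together these show that
\begin{align}
\cE\le4\sup_\theta\int_0^\theta\|V_s^\theta\|_{L^2}\,ds . \label{eq:Ebound}
\end{align}

\subsubsection{Bounding the velocity}

Put $\Delta_1=\Delta_0+\eta\cE$. We first compare the various covariance matrices. By \eqref{eq:basic1} and \ref{G6}, $\sd(\Gamma_s,\Gamma_{s'})\le\eta\cE$ for all $s,s'$. By convexity, $\sd(\bar\Gamma,\Gamma_s)\le\eta\cE$ whenever $\bar\Gamma$ is an average of the $\Gamma_\tau$. Hence \eqref{eq:ode} gives
\begin{align}
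\sd\Big(\frac{\Omega_\tau}{1-\tau},\Gamma_s\Big)\le\eps\sqrt m+\eta\cE\le\Delta_1\qquad\text{for all }\tau<1\text{ and all }s. \label{eq:close}
\end{align}
Similarly, $\Omega_{s\theta}=(\theta-s)(\bar\Gamma+\eps^2\Id)$ for such an average. Applying \eqref{eq:bures} with $X=(\bar\Gamma+\eps^2\Id)^{-1/2}$ gives
\begin{align}
v\rho\,\|\Omega_{s\theta}^{-1/2}M\|_{L^2}=\eps\,\|\Omega_{s\theta}^{-1/2}\Gamma_s^{1/2}\|_F\le\frac{\eps\sqrt m+\eta\cE}{\sqrt{\theta-s}}\le\frac{\Delta_1}{\sqrt{\theta-s}} . \label{eq:whiten}
\end{align}
This inequality takes the place of a lower bound on the eigenvalues of $\Sigma$.

Let $\sd_0=\sd(\Omega_0,\Sigma)$. Choose $S_0,S$ with $S_0S_0^\top=\Omega_0$, $SS^\top=\Sigma$, and $\|S_0-S\|_F=\sd_0$. For a standard Gaussian vector $\xi$, \eqref{eq:trunc} gives
\begin{align}
\|\tilde f(S_0\xi)-f(S\xi)\|_{L^2}\le\eta\sd_0+\rho . \label{eq:start}
\end{align}
Thus $\sd(\Gamma_0,\Sigma)\le\eta\sd_0+\rho+\Delta$. Combined with \eqref{eq:close}, this gives $\sd_0\le\Delta_1+\eta\sd_0+\rho+\Delta$, and so
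\begin{align}
\sd_0\lesssim\Delta_1 . \label{eq:d0}
\end{align}
We now bound the five terms of \eqref{eq:V}.

\paragraph*{First term.}
The vector $F_s$ is a $\rho$-Lipschitz function of the standard Gaussian vector $w=(\omega,g,g_0)$, since $2\sqrt3\eta\le1$. Write $\partial_i$ for derivatives in $w$, and let $E_i=M(\partial_iF_s)M^\top$. In an eigenbasis of $\Omega_{s\theta}$, with eigenvalues $\mu_j$, equation \eqref{eq:lyap} gives
\begin{align*}
(\partial_iY)_{jk}=\frac{(E_i)_{jk}+(E_i)_{kj}}{\sqrt{\mu_j}+\sqrt{\mu_k}},\qquad\text{and hence}\qquad\|\partial_iY\|_F\le2\|E_i\Omega_{s\theta}^{-1/2}\|_F .
\end{align*}
We also have $\E Y=0$. By \ref{G3}, \ref{G1}, \eqref{eq:basic2}, and \eqref{eq:whiten},
\begin{align*}
\|\delta_g(Y)\|_{L^2}^2\le2\,\E\sum_i\|\partial_iY\|_F^2\le8v^2\rho^2\|\Omega_{s\theta}^{-1/2}M\|_{L^2}^2\le\frac{8\Delta_1^2}{\theta-s}.
\end{align*}

\paragraph*{Second term.}
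Proposition~\ref{prop:onsager} with $b=\sqrt2\rho$, followed by \eqref{eq:whiten} with $\theta=1$, gives
\begin{align*}
\|\Psi(J_s-\bar J_s)F_s\|_{L^2}\lesssim v\rho\big(\sqrt m+\|\Omega_s^{-1/2}M\|_{L^2}\big)\lesssim\frac{\Delta_1}{\sqrt{1-s}} .
\end{align*}

\paragraph*{Third term.}
By \eqref{eq:basic1}, its $L^2$ norm is at most $\|(\bar J_s-\bar J)\Gamma_s^{1/2}\|_F$. The definition of $\cE$, \eqref{eq:bures}, and \eqref{eq:close} give
\begin{align*}
\|(\bar J_s-\bar J_0)\Gamma_s^{1/2}\|_F&\le\frac{\eta\cE}{\sqrt{1-s}}+4\eta\Delta_1,\\
\|(\bar J_0-\bar J)\Gamma_s^{1/2}\|_F&\le\|(\bar J_0-\bar J)S_0\|_F+3\eta\Delta_1 .
\end{align*}
Stein's lemma gives $\bar J_0S_0=\E[\tilde f(S_0\xi)\xi^\top]$. Moreover, $\E[\xi\mid S\xi]=S^\top\Sigma^+S\xi$, so $\E[f(S\xi)\xi^\top]=\bar J\Sigma\Sigma^+S=\bar JS$. Therefore
\begin{align*}
(\bar J_0-\bar J)S_0=\E\big[(\tilde f(S_0\xi)-f(S\xi))\xi^\top\big]+\bar J(S-S_0).
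\end{align*}
By \ref{G2}, \eqref{eq:start}, and \eqref{eq:d0}, this matrix has Frobenius norm at most $2\eta\sd_0+\rho\lesssim\Delta_1$. Hence the third term is $\lesssim\Delta_1/\sqrt{1-s}$.

\paragraph*{Last two terms.}
Since $\Omega_{s\theta}\succeq(\theta-s)\eps^2\Id$, the fourth term has $L^2$ norm at most $\eps\sqrt m/\sqrt{\theta-s}$. Since $\|M\|_{\op}\le\rho$, the fifth has $L^2$ norm $\lesssim\rho v/\sqrt s$.

\medskip
Altogether, $\|V_s^\theta\|_{L^2}\lesssim\Delta_1\big(s^{-1/2}+(\theta-s)^{-1/2}\big)$. By \eqref{eq:Ebound}, $\cE\le C_*(\Delta_0+\eta\cE)$ for a universal constant $C_*$. Fix $\eta=\min\{1/10,1/(2C_*)\}$. Then $\cE\lesssim\Delta_0$, and $W_2(\tilde x,y)\le\cE+\sd_0\lesssim\Delta_0$. This proves \eqref{eq:goal}.

\subsubsection{Removing the localization}\label{sec:deloc}

Both $\tilde x$ and $y$ are $2\rho$-Lipschitz images of standard Gaussian vectors. Lemma~\ref{lem:tail} and \eqref{eq:goal} provide a coupling under which, for every $r$, $\|\tilde x-y\|\lesssim\Delta_0+\rho\sqrt r$ with probability at least $1-4e^{-r}$. The measure $\nu$ dominates the restriction of $\normal(0,\Id_N)$ to $\cA$. By the gluing lemma, we can therefore extend the coupling to a vector $z\sim\normal(0,\Id_N)$ such that $\tilde x=X_1(z,0)$ on $\cA$.

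On $\cA$, the map $u\mapsto(G(z)-B)f(u)$ is $\frac12$-Lipschitz. The map $u\mapsto(G(z)-\Psi(\bar J))\tilde f(u)-u$ is $\frac32$-Lipschitz and vanishes at $\tilde x$. It follows that
\begin{align*}
\|x-y\|\le2\|(G(z)-B)f(y)-y\|\le3\|\tilde x-y\|+2\psi(y),
\end{align*}
where $\psi(y)=3\|f(y)-\tilde f(y)\|+\|(B-\Psi(\bar J))f(y)\|$. The function $\psi$ is $1$-Lipschitz, and $\E\psi(y)\le3\rho+\Delta$. By \ref{G1}, $\psi(y)\le3\rho+\Delta+\rho\sqrt{2r}$ with probability at least $1-e^{-r}$. This completes the proof. \qed

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

Stack the iterates and the denoisers into $x,y,f(x)\in\bbR^m$, where $m=n(T+1)$. Let $G=\diag(G_0,\dots,G_T)$, and let $B$ and $\bar J$ be the strictly lower block triangular matrices with blocks $B_{ts}$ and $\bar J_{ts}$. With $\Sigma=\cov(y)$, equations \eqref{eq:opamp}, \eqref{eq:SE}, and \eqref{eq:B} become
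\begin{align*}
x=(G-B)f(x),\qquad\Sigma=\E[Gf(y)f(y)^\top G^\top],\qquad B=\E[G\bar JG].
\end{align*}
Since $\E[y\mid y_{<t}]$ is linear in $y_{<t}$, condition \eqref{eq:J} implies $\bar J\Sigma=\E[f(y)y^\top]$.

For $0<\alpha\le\eta/(2\kappa L)$, let $W=\diag(\Id_n,\alpha\Id_n,\dots,\alpha^T\Id_n)$ and define
\begin{gather*}
x'=Wx,\qquad y'=Wy,\qquad f'(u)=\kappa Wf(W^{-1}u),\\
G'=G/\kappa,\qquad B'=WBW^{-1}/\kappa,\qquad\bar J'=\kappa W\bar JW^{-1}.
\end{gather*}
Because $W$ commutes with $G$, the primed objects satisfy the same four identities. Because $f_t$ depends only on earlier blocks,
\begin{align*}
\|f'(u)-f'(\tilde u)\|^2\le\kappa^2L^2\sum_{s<t}\alpha^{2(t-s)}\|u_s-\tilde u_s\|^2\le\eta^2\|u-\tilde u\|^2 .
\end{align*}
The same computation gives $\|\bar J'\|_\op\le\eta$.

Write $Z$ as a linear function of a standard Gaussian vector $z$, so that $G'=\sum_az_aA_a$. By Assumption~\ref{ass:G} and duality, $\|G_t\|_F\le\Lambda\|z\|/\sqrt n$ for every $z$. Hence \eqref{eq:standing} holds with $v=\Lambda\sqrt{(T+1)/n}$, and $v\sqrt m=(T+1)\Lambda$. We have $B'=\Psi(\bar J')$, so $\|B'\|_\op\le\eta$ and $\Delta=0$. Finally,
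\begin{align*}
\|\cov(y')\|_\op\le\E\|M(f'(y'))\|_\op^2\le\sum_t\alpha^{2t}\,\E\|\Phi_t(f_t(y_{<t}))\|_\op\le2\rho^2 .
\end{align*}

Theorem~\ref{thm:static} now applies with $2\rho$ in place of $\rho$. Take $\alpha=\eta/(2\kappa L)$, and use $\|x-y\|\le\alpha^{-T}\|x'-y'\|$ and $T+1\le2^T$. It remains to bound $\bbP[\cA^c]$. The variable $\max_t\|G_t\|_\op$ is $(\Lambda/\sqrt n)$-Lipschitz in $z$ and has mean at most $\kappa$. By \ref{G1}, it exceeds $2\kappa$ with probability at most $e^{-n\kappa^2/(2\Lambda^2)}$. \qed

\subsection{Proofs of Corollaries~\ref{cor:threshold} and \ref{cor:mask}}

Gaussian concentration and a union bound show that, for $T\le n$, one may choose
\begin{align}
\kappa\lesssim1+\max_t\E\|G_t\|_\op+\Lambda\sqrt{(\log n)/n}. \label{eq:kappa}
\end{align}

\paragraph*{Corollary~\ref{cor:threshold}.}
By \cite[Corollary~2.2 and the bound $\|X_{\rm free}\|\le2\sigma$]{bbvh},
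\begin{align*}
\E\|G_t\|_\op\le2\sigma+C\big(\sigma\Lambda/\sqrt n\big)^{1/2}(\log n)^{3/4}.
\end{align*}
Since $\Lambda\le n^{1/4}$, we may take $\kappa\lesssim1+C_0$. Let $a_t=\|f_t(y_{<t})\|_{L^2}$. Equation \eqref{eq:SE} gives $\|y_t\|_{L^2}\le\sigma a_t$, and so
\begin{align}
a_t\le C_0\sqrt n+L\sigma\sum_{s<t}a_s,\qquad\text{which implies}\qquad a_t\le C_0(1+L\sigma)^t\sqrt n . \label{eq:growth}
\end{align}
By \eqref{eq:rhocrude}, we may take $\rho=C_0(1+L\sigma)^T\Lambda$ in Theorem~\ref{thm:main}. \qed

\paragraph*{Corollary~\ref{cor:mask}.}
Take $\Lambda=\sqrt{2n/d}$. For a unit vector $p$, we have $\var\langle p,G_tu\rangle\le\frac2d\sum_{i,j}(S_t)_{ij}p_i^2u_j^2\le2\|u\|_\infty^2$. Hence we may take $\rho=\sqrt2b$.

Write $Z=(\tilde Z+\tilde Z^\top)/\sqrt2$, where $\tilde Z$ has i.i.d.\ $\normal(0,1/n)$ entries. This expresses $G_t$ as a sum of two matrices with independent Gaussian entries. For such a matrix, \cite[Theorem~3.1]{bvh} bounds the expected norm by a constant times $\sigma_1+\sigma_2+\sigma_*\sqrt{\log n}$. Here $\sigma_1^2$ and $\sigma_2^2$ are the largest row and column sums of the variances, and $\sigma_*^2$ is the largest variance. Thus $\E\|G_t\|_\op\lesssim1+\sqrt{(\log n)/d}$, and \eqref{eq:kappa} gives $\kappa\lesssim1$. \qed

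\subsection{Proof of Corollary~\ref{cor:rank}}

In this proof, $C_1$ depends only on $(C_0,L,K)$ and may increase from line to line. We can choose $\Lambda\le\kappa\le C_1$. Let $\Sigma^*$ and $B^*$ be the right sides of \eqref{eq:SE} and \eqref{eq:B}, evaluated at the process $y$ defined by \eqref{eq:old}.

The covariance $\Sigma$ in \eqref{eq:old} is that of $(\cL_t(\tilde Z)f_t(y_{<t}))_{t\le T}$, where $\tilde Z$ has i.i.d.\ $\normal(0,1/n)$ entries and is independent of $y$. As in \eqref{eq:growth}, it follows that $\|f(y)\|_{L^2}\le C_1^{T+1}\sqrt n$. Consequently, $\|\Sigma\|_\op$ and the left side of \eqref{eq:rho} are at most $C_1^{T+1}$.

Given $y$, let $P$ be the orthogonal projection onto the span of the $p=K(T+1)$ vectors $R_{tk}f_t(y_{<t})$. The matrices $(\Id-P)ZP$ and $(\Id-P)\tilde ZP$ have the same law. Couple $Z$ and $\tilde Z$, conditionally on $y$, so that these two matrices agree. Then $(Z-\tilde Z)P=P(Z-\tilde Z)P$, whose conditional $L^2$ norm is $\lesssim p/\sqrt n$. By \ref{G6}, $\sd(\Sigma,\Sigma^*)\le C_1^{T+1}$.

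The identity $\E[ZXZ]=(\tr(X)\Id+X^\top)/n$ gives $\|B_{ts}-B_{ts}^*\|_\op\le C_1/n$. We also have $\|B_{ts}\|_\op\le C_1$. Now repeat the argument of Section~\ref{sec:reduction}, with $\alpha\ge1/C_1$ chosen small enough that $\|B'\|_\op\le1$. Since $\|W\|_\op\le1$, the mismatch satisfies
\begin{align*}
\Delta\le\sd(\Sigma,\Sigma^*)+\|(B-B^*)f(y)\|_{L^2}\le C_1^{T+1},
\end{align*}
and Theorem~\ref{thm:static} gives the result. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Partition $\{1,\dots,kd\}$ into consecutive blocks $I_1,\dots,I_k$ of size $d$. For $j\le k$, set $c_j=kd+j$ and $c_j'=kd+k+j$. Let $S_0$ and $S_1$ be the indicators of $\bigcup_jI_j\times\{c_j\}$ and $\bigcup_jI_j\times\{c_j'\}$, and define
\begin{align*}
f_0=\tau\sqrt d\sum_{j\le\lceil k/d\rceil}e_{c_j},\qquad f_1(x_0)=\sum_{j\le k}x_{0j}\,e_{c_j'} .
\end{align*}
The nonzero entries of $G_0$ and $G_1$ are i.i.d.\ $\normal(0,1/d)$. Hence $\sigma=1$, $\Lambda^2=n/d=2k$, and $B_{10}=0$. The first $k$ coordinates of $x_0$ are i.i.d.\ $\normal(0,\tau^2)$, and the same is true of $y_0$.

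The columns of $G_t$ have disjoint supports, so $\|G_t\|_\op$ is the largest column norm. Since $d\ge\max\{2,\log(2k)\}$, Gaussian concentration permits $\kappa=3$. We have $\|\Phi_0(f_0)\|_\op=\tau^2$ and
\begin{align*}
\E\|\Phi_1(f_1(y_0))\|_\op=\frac1d\,\E\max_{j\le k}y_{0j}^2\le\frac{\tau^2(2\log(2k)+1)}d\le4\tau^2 ,
\end{align*}
so $\rho=2\tau$ is admissible. Also $f_1(0)=0$ and $\|f_0\|^2\le\tau^2(k+d)$, which is at most $n$ when $\tau^2\le\min\{k,d\}$.

Let $g_j\sim\normal(0,1)$ and $\xi_j\sim\normal(0,\Id_d/d)$ be independent. The blocks $(x_{1,I_j})_{j\le k}$ are distributed as $(\tau g_j\xi_j)_{j\le k}$, while $(y_{1,I_j})_{j\le k}$ are distributed as $(\tau\xi_j)_{j\le k}$. The function $\psi(u)=k^{-1/2}\sum_j\|u_{I_j}\|$ is $1$-Lipschitz. Since $\E\|\xi_j\|\ge\sqrt{2/\pi}$,
\begin{align*}
\E\psi(y_1)-\E\psi(x_1)\ge\tau\sqrt k\,\sqrt{2/\pi}\,\big(1-\sqrt{2/\pi}\big)\ge0.16\,\tau\sqrt k .
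\end{align*}
Both $\psi(x_1)$ and $\psi(y_1)$ have variance at most $\tau^2$. By Chebyshev's inequality, under any coupling, both lie within $0.04\,\tau\sqrt k$ of their means with probability at least $1-C/k$. On that event, $\|x_1-y_1\|\ge0.08\,\tau\sqrt k\ge\tau\Lambda/20$. \qed

\section{Fluctuations of the Correction Term}\label{sec:onsager}

We keep the notation of Appendix~\ref{sec:static} and assume \eqref{eq:standing}.

\begin{proposition}\label{prop:onsager}
Let $\omega$ be a standard Gaussian vector, and let $h\sim\normal(0,\Omega)$ be independent of it, with $0\prec\Omega\preceq b^2\Id$. Suppose that $F(\omega,h)\in\bbR^m$ is $1$-Lipschitz in $h$ and $b$-Lipschitz in $\omega$, and let $J=\sD_hF$. Then
\begin{align*}
\|\Psi(J-\E J)F\|_{L^2}\lesssim vb\,\big(\sqrt m+\|\Omega^{-1/2}M(F)\|_{L^2}\big).
\end{align*}
\end{proposition}

The proof combines two special cases. In the first, the Jacobian is rough but acts on a fixed vector. In the second, a smooth matrix acts on a random vector.

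\subsection{A Fixed Vector}

\begin{lemma}\label{lem:fixed}
Let $g$ be standard Gaussian in $\bbR^m$, let $\Omega\succ0$, and fix $u\in\bbR^m$. Put $Q=M(u)^\top\Omega^{-1/2}$.
\begin{enumerate}[label=(\alph*)]
\item If $F(g)$ is $\ell$-Lipschitz and $J=(\sD F)\Omega^{-1/2}$, then $\|\Psi(J-\E J)u\|_{L^2}\le4v\ell\|Q\|_F$.
\item If $F(w,g)$ is Lipschitz, and $\ell$-Lipschitz in $w$, then $\hat J(w)=\E_g[\sD_gF]\,\Omega^{-1/2}$ is Lipschitz. For almost every $w$ and all $u$, it satisfies $\sum_i\|\Psi(\partial_i\hat J(w))u\|^2\le v^2\ell^2\|Q\|_F^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Theta=M(F-\E F)Q$. Then
\begin{align*}
\Psi(J)u=\sum_i\partial_i\Theta e_i=\Theta g-\delta(\Theta).
\end{align*}
Put $a=v\ell\|Q\|_F$. By \eqref{eq:basic2}, $\sum_i\|\partial_i\Theta\|_F^2\le a^2$. Hence $\|\Theta\|_{L^2}\le a$ by \ref{G1}, and $\|\delta(\Theta)\|_{L^2}\le\sqrt2a$ by \ref{G3}. The Jacobian of $\Theta g$ is $\Theta+G(Qg)\sD F$, whose $L^2$ norm is at most $2a$. Apply \ref{G1} to $\Theta g$ and use $\E\delta(\Theta)=0$.

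(b) Stein's lemma gives $\hat J=\E_g[Fg^\top]\Omega^{-1/2}$. Thus the vectors $\Psi(\partial_i\hat J)u$ are the columns of $\E_g[G(Qg)\sD_wF]$. This matrix has Frobenius norm at most $v\ell\,\E\|Qg\|\le v\ell\|Q\|_F$.
\end{proof}

\subsection{A Smooth Matrix}

\begin{lemma}\label{lem:cross}
Let $\cT_1,\cT_2,\dots$ be finitely many $m\times m$ matrices, and let $U$ have one column in $\bbR^m$ for each of them. Put $\Psi_i=\Psi(\cT_i)$. Then
\begin{align*}
\max\bigg\{\Big\|\sum_i\Psi_iUe_i\Big\|^2,\ \Big|\sum_{i,j}\langle\Psi_iUe_j,\Psi_jUe_i\rangle\Big|\bigg\}\le v^2\|U\|_\op^2\sum_i\|\cT_i\|_F^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $u^{pq}=\sum_i(\cT_i)_{pq}Ue_i$, so that $\sum_{p,q}\|u^{pq}\|^2\le\|U\|_\op^2\sum_i\|\cT_i\|_F^2$. It suffices to bound both quantities by $v^2\sum_{p,q}\|u^{pq}\|^2$.

Let $X^p$ be the matrix whose $q$-th row is $u^{pq}$. Then $\sum_i\Psi_iUe_i=\sum_aA_aQe_a$, where $Q_{pa}=\langle A_a,X^p\rangle$. By \eqref{eq:basic1}, the first quantity is at most $\|Q\|_F^2\le v^2\sum_p\|X^p\|_F^2$.

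For the second, let $\zeta^{pqq'}\in\bbR^N$ be the $q'$-th row of $M(u^{pq})$. Expanding in coordinates and summing over $i,j$ first gives
\begin{align*}
\sum_{i,j}\langle\Psi_iUe_j,\Psi_jUe_i\rangle
&=\sum_{a,b,k,p,q,p',q'}(A_a)_{kp}\,(A_b)_{kp'}\,(A_bu^{pq})_{q'}\,(A_au^{p'q'})_q\\
&=\sum_{k,p,q,p',q'}G(\zeta^{pqq'})_{kp'}\,G(\zeta^{p'q'q})_{kp}.
\end{align*}
By Cauchy--Schwarz, the absolute value is at most
\begin{align*}
\sum_{p,q,q'}\|G(\zeta^{pqq'})\|_F^2\le v^2\sum_{p,q}\|M(u^{pq})\|_F^2\le v^2\sum_{p,q}\|u^{pq}\|^2 . \tag*{\qedhere}
\end{align*}
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $w$ be a standard Gaussian vector and let $u(w)\in\bbR^m$ be $\ell$-Lipschitz. Let $J(w)\in\bbR^{m\times m}$ be Lipschitz with $\|J(w)\|_F\le\beta$. Suppose that a seminorm $q$ satisfies $\sum_i\|\Psi(\partial_iJ(w))u'\|^2\le q(u')^2$ for almost every $w$ and all $u'\in\bbR^m$. Then
\begin{align*}
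\|\Psi(J-\E J)u\|_{L^2}\le\pi\big(\|q(u)\|_{L^2}+2v\ell\beta\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $w'$ be an independent copy of $w$. For $\tau>0$, put $c=e^{-\tau}$, $s=\sqrt{1-c^2}$, and
\begin{align*}
w_1=cw+sw',\qquad w_2=sw-cw' .
\end{align*}
These are independent standard Gaussian vectors, with $w=cw_1+sw_2$ and $\frac d{d\tau}w_1=-\frac csw_2$. Let $P_\tau\varphi(w)=\E_{w'}\varphi(w_1)$ be the Ornstein--Uhlenbeck semigroup, and set $\cT_i=(\partial_iP_\tau J)(w_1)$. Differentiating $P_{2\tau}J=P_\tau P_\tau J$ and integrating over $\tau$ gives
\begin{align}
J-\E J=2\int_0^\infty\frac cs\,\E_{w'}\Big[\sum_iw_{2i}\cT_i\Big]d\tau . \label{eq:OU}
\end{align}

Write $\Psi_i=\Psi(\cT_i)$. Since $\partial_iP_\tau J=cP_\tau\partial_iJ$, Jensen's inequality gives $\sum_i\|\Psi_iu'\|^2\le q(u')^2$ for every $w_1$ and $u'$. Since also $\partial_iP_\tau J=\frac cs\E_{w'}[J(w_1)w_i']$, fact \ref{G2} gives $\sum_i\|\cT_i\|_F^2\le\beta^2/s^2$.

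Now condition on $w_1$, which fixes the $\Psi_i$. Let $\Theta$ be the matrix with columns $\Psi_iu$, viewed as a function of $w_2$, and let $U=\sD u(w)$. Then $\partial_j\Theta e_i=s\Psi_iUe_j$ and
\begin{align*}
\sum_iw_{2i}\Psi_iu=\delta_{w_2}(\Theta)+s\sum_i\Psi_iUe_i .
\end{align*}
By the identity in \ref{G3} and Lemma~\ref{lem:cross}, the first term has $L^2$ norm at most $\|q(u)\|_{L^2}+v\ell\beta$. By Lemma~\ref{lem:cross}, the second has norm at most $v\ell\beta$. Insert these bounds into \eqref{eq:OU}, and use Jensen's and Minkowski's inequalities together with $\int_0^\infty(c/s)\,d\tau=\pi/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:onsager}}

We reveal $h$ at successively finer scales. Let $b_k=2^{-k}b$, and let $\Omega^{(k)}$ be obtained from $\Omega$ by replacing each eigenvalue $\mu$ with $\min\{\mu,b_k^2\}$. Then
\begin{align}
\Omega^{(0)}=\Omega,\qquad\tfrac14\Omega^{(k)}\preceq\Omega^{(k+1)}\preceq\Omega^{(k)}\preceq b_k^2\Id,\qquad(\Omega^{(k)})^{-1}\preceq\Omega^{-1}+b_k^{-2}\Id . \label{eq:scales}
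\end{align}
Write $h=\sum_{k\ge0}\xi_k$ with independent $\xi_k\sim\normal(0,\Omega^{(k)}-\Omega^{(k+1)})$. Define
\begin{align*}
\cF_k=\sigma(\omega,\xi_0,\dots,\xi_{k-1}),\qquad F_k=\E[F\mid\cF_k],\qquad J_k=\E[J\mid\cF_k],\qquad F_{-1}=0 .
\end{align*}
Given $\cF_k$, the vector $h$ is Gaussian with covariance $\Omega^{(k)}$, and $F$ is a $b_k$-Lipschitz function of the remaining standard Gaussian variables.

Introduce the seminorms and the constant
\begin{align*}
q_k(u)=vb_k\|(\Omega^{(k)})^{-1/2}M(u)\|_F,\qquad\Xi=\sqrt m+\|\Omega^{-1/2}M(F)\|_{L^2}.
\end{align*}
By \eqref{eq:scales} and \eqref{eq:basic1}, $q_k(u)\le vb_k\|\Omega^{-1/2}M(u)\|_F+v\|u\|$. The conditional Poincar\'e inequality gives $\|F-F_k\|_{L^2}\le b_k\sqrt m$, and hence $\|F_k-F_{k-1}\|_{L^2}\le2b_k\sqrt m$ for $k\ge1$. Both differences are orthogonal projections of $F$ in $L^2$, and $M$ is linear. Using also $\Omega^{(0)}=\Omega$, we obtain, for all $k\ge0$,
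\begin{align}
\|q_0(F)\|_{L^2}\le vb\,\Xi,\qquad\|q_k(F-F_k)\|_{L^2}\le vb_k\Xi,\qquad\|q_k(F_k-F_{k-1})\|_{L^2}\le2vb_k\Xi . \label{eq:q}
\end{align}

For every $p\ge1$, summation by parts gives
\begin{align}
\Psi(J_p-\E J)F=\Psi(J_0-\E J)F+\sum_{k<p}\Psi(J_{k+1}-J_k)(F-F_k)+\sum_{k<p}\Psi(J_p-J_k)(F_k-F_{k-1}). \label{eq:para}
\end{align}
We bound the three parts in turn.

For the first, apply Lemma~\ref{lem:smooth} in the variables $(\omega,\Omega^{-1/2}h)$, with $\ell=\sqrt2b$ and $\beta=\sqrt m$. By Lemma~\ref{lem:fixed}(b), $J_0$ satisfies its hypothesis with $q=q_0$. By \eqref{eq:q}, this part has $L^2$ norm $\lesssim vb\,\Xi$.

For the $k$-th term of the first sum, condition on $\cF_k$. The matrix $J_{k+1}$ is a function of $\xi_k$, obtained by averaging $J$ over a Gaussian vector with covariance $\Omega^{(k+1)}$, and its conditional mean is $J_k$. By Lemma~\ref{lem:fixed}(b) and \eqref{eq:scales}, it satisfies the hypothesis of Lemma~\ref{lem:smooth} with $q=2q_k$. Apply that lemma with $u=F-F_k$, $\ell=b_k$, and $\beta=\sqrt m$. By \eqref{eq:q}, the term has $L^2$ norm $\lesssim vb_k\Xi$.

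The $k$-th term of the second sum is the conditional expectation of $\Psi(J-J_k)(F_k-F_{k-1})$ given $\cF_p$. The vector $F_k-F_{k-1}$ is $\cF_k$-measurable, so Lemma~\ref{lem:fixed}(a) applies conditionally on $\cF_k$. By \eqref{eq:q}, the term has $L^2$ norm at most $8vb_k\Xi$.

Since $\sum_kb_k=2b$, the left side of \eqref{eq:para} has $L^2$ norm $\lesssim vb\,\Xi$, uniformly in $p$. As $p\to\infty$, $J_p\to J$ almost surely by martingale convergence, and Fatou's lemma completes the proof. \qed

\section{From Wasserstein Bounds to Tail Bounds}\label{sec:tail}

The following lemma is a variant of standard links between concentration and transport \cite{gozlan}.

\begin{lemma}\label{lem:tail}
Let $X,Y\in\bbR^m$ be $\ell$-Lipschitz images of standard Gaussian vectors, and put $a_0=W_2(X,Y)+\sqrt2\ell$. There is a coupling such that $\bbP[\|X-Y\|>a_0+2\ell\sqrt r]\le4e^{-r}$ for all $r\ge0$.
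\end{lemma}

\begin{proof}
Let $c(t)=\exp\big((t-a_0)_+^2/(4\ell^2)\big)$. If $A$ is closed and $\bbP[Y\in A]\ge1/2$, then $\E\dist(Y,A)\le\sqrt2\ell$ by \ref{G1}, and so $\E\dist(X,A)\le a_0$. Integrating the Gaussian tail bound gives $\E c(\dist(X,A))\le2$. The same holds with $X$ and $Y$ exchanged.

By Markov's inequality, it suffices to find a coupling with $\E c(\|X-Y\|)\le4$. By Kantorovich duality \cite[Theorem~5.10]{villani}, such a coupling exists provided that $\E\varphi(X)+\E\psi(Y)\le4$ for all bounded continuous $\varphi,\psi$ with $\varphi(x)+\psi(y)\le c(\|x-y\|)$.

After shifting by constants, assume that $0$ is a median of $\psi(Y)$. Let $a$ be a median of $\varphi(X)$. Then
\begin{align*}
\varphi\le c\big(\dist(\cdot,\{\psi\ge0\})\big),\qquad\psi\le c\big(\dist(\cdot,\{\varphi\ge a\})\big)-a .
\end{align*}
If $a\ge0$, both expectations are at most $2$. If $a<0$, then $\bbP[\varphi(X)\le a]\ge1/2$ gives $\E\varphi(X)\le2+a/2$, and $\bbP[\psi(Y)>0]\le1/2$ gives $\E\psi(Y)\le2-a/2$. In both cases the sum is at most $4$.
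\end{proof}

\end{document}
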